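\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{demo}{\noindent\emph{\textbf{Proof:}}}{\hfill$\square$\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\grad}{\nabla}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\heading}[1]{\par\vspace{4mm}\noindent{\bf\underline{#1}}\par\nopagebreak\vspace{1mm}\noindent\ignorespaces}
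\numberwithin{equation}{section}

\begin{document}

\title{{\bf Sharp time regularity for the Schr\"odinger equation\\ in moving domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega(t)\subset\RR^N$ be a bounded domain which varies with time, and let
\begin{equation}\label{eq_abstract}
i\partial_t u=-\Delta u\qquad\text{in }\Omega(t)\tag{$\ast$}
\end{equation}
carry Dirichlet boundary conditions. Duca and Joly proved that \eqref{eq_abstract} generates a unitary flow when
the deformation is of class $\Cc^2$. We determine the regularity in time that is really needed. For Lipschitz
domains, a Lipschitz or log-Lipschitz motion is enough, and the threshold is the Osgood condition
$\int_0\dd\tau/\mu(\tau)=\infty$ on the modulus of continuity $\mu$ of the motion. This condition is always
necessary: when it fails, an oscillating wall can send the whole mass to infinite energy in finite time. It is
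sufficient if $\mu(\tau)=O(\tau^\alpha)$ for all $\alpha<1$, which is automatic when $\log\mu(\tau)/\log\tau$ has
a limit. For arbitrary bounded domains the threshold is different. Deformations of class $\Cc^{3/2}$ in time, with
Jacobian matrix Lipschitz in time, generate a unitary flow, and the exponent $3/2$ cannot be lowered, even for
rigid translations.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{section_intro}

The subject of this paper is the Cauchy problem
\begin{equation}\label{SE}
\left\{\begin{array}{ll}
i\partial_t u(t,x)=-\Delta u(t,x),\qquad& t\in I=[0,T],~~x\in\Omega(t),\\
u_{|\partial\Omega(t)}=0,\qquad u(0)=u_0,&
\end{array}\right.
\end{equation}
which describes a quantum particle enclosed by moving walls.

The general result on \eqref{SE} is due to Duca and Joly \cite[Theorem 1.1]{DJ}. They assume that
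$\Omega(t)=h(t,\Omega_0)$, where $\Omega_0$ is any bounded domain and
$h\in\Cc^2(I\times\overline\Omega_0,\RR^N)$ is a family of diffeomorphisms. A unitary change of variables turns
the velocity $\partial_th$ into a magnetic potential, and Kisy\'nski's theorem \cite{Kisynski} gives a unitary
flow. Duca, Joly and Turaev \cite{DJT} later estimated the dependence of this flow on $h$ for $\Cc^3$
deformations. For an interval, Balmaseda, Lonigro and P\'erez-Pardo \cite{BLP} allow piecewise $\Cc^2$ walls, and
prove stability estimates under an $L^1$ bound on the accelerations. All these works differentiate the magnetic
Hamiltonian in time, and so they use two time derivatives of the motion. Variational methods treat domains which
only expand, see Bernardi, Pozzi and Savar\'e \cite{BPS}.

We show that the walls need not have an acceleration, nor even a bounded velocity, and we locate the regularity at
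which unitarity breaks down.

\heading{The notion of solution}
A \emph{moving domain} is a family $(\Omega(t))_{t\in I}$ of open subsets of a fixed ball of $\RR^N$ such that
$Q=\{(t,x):x\in\Omega(t)\}$ is open in $I\times\RR^N$. Functions on $\Omega(t)$ or $Q$ are extended by zero. We
write $\|\cdot\|$ and $\la u|v\ra=\int\overline uv$ for the norm and scalar product of $L^2$, and
$\|u\|_1^2=\|u\|^2+\|\grad u\|^2$. The operator
$$P=\partial_t-i\Delta$$
acts on distributions in the interior of $Q$. The \emph{energy class} $\Ec$ consists of the functions
$\phi\in\Cc^0(I,L^2(\RR^N))$ such that $\phi(t)\in H^1_0(\Omega(t))$ for all $t$, $P\phi\in L^1(I,L^2)$, and
$$\|\phi\|_\Ec:=\sup_{t\in I}\|\phi(t)\|_1+\int_I\|P\phi(t)\|\dd t<\infty.$$
Solutions are defined by transposition. A function $u\in L^\infty(I,L^2)$ vanishing outside $Q$ is a \emph{weak
solution} of \eqref{SE} if
\begin{equation}\label{weak}
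\la u_0|\phi(0)\ra+\int_I\la u(t)|P\phi(t)\ra\dd t=0\qquad\text{for all }\phi\in\Ec\text{ with }\phi(T)=0.
\end{equation}
We say that \eqref{SE} is \emph{well posed} if there are unitary maps $U(t,s):L^2(\Omega(s))\to L^2(\Omega(t))$,
with $U(t,r)U(r,s)=U(t,s)$, such that for every $u_0\in L^2(\Omega(0))$ the function $t\mapsto U(t,0)u_0$ is
continuous in $L^2(\RR^N)$ and is the only weak solution. This definition involves no parametrization of the
domains. Under the hypotheses of \cite{DJ}, it gives back the flow constructed there (Remark \ref{rem_DJ}).

\heading{Lipschitz domains and the Osgood condition}
A \emph{modulus} is a continuous, increasing and concave function $\mu$ on $[0,\infty)$ with $\mu(0)=0$. We say
that $\Omega(t)$ is a \emph{Lipschitz domain moving with modulus $\mu$} if every point of $I\times\RR^N$ has a
neighborhood $J\times B$ on which, in suitable orthonormal coordinates $x=(x',x_N)$ and for some $K\geq1$,
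\begin{equation}\label{graph}
\Omega(t)\cap B=\{x\in B:x_N>g(t,x')\},\qquad |g(t,x')-g(s,y')|\leq K\big(|x'-y'|+\mu(|t-s|)\big).
\end{equation}
For instance, one may take $\Omega(t)=h(t,\Omega_0)$, where $\Omega_0$ is a bounded Lipschitz domain, the maps
$h(t,\cdot)$ are $\Cc^1$ diffeomorphisms of $\RR^N$, $D_yh$ is continuous in $(t,y)$, and
$|h(t,y)-h(s,y)|\leq\mu(|t-s|)$.

\begin{theorem}\label{th_Osgood}
Let $\mu$ be a modulus such that
\begin{gather}
\int_0^1\frac{\dd\tau}{\mu(\tau)}=\infty,\label{Osgood}\\
\mu(\tau)=O(\tau^\alpha)\ \text{ as }\tau\to0,\ \text{ for every }\alpha<1.\label{Holder}
\end{gather}
Then \eqref{SE} is well posed on every Lipschitz domain moving with modulus $\mu$, in every dimension.

If $\mu(\tau)=\tau$, the maps $U(t,s):H^1_0(\Omega(s))\to H^1_0(\Omega(t))$ are moreover uniformly bounded, and
the solutions with data in $H^1_0(\Omega(0))$ are continuous in $H^1(\RR^N)$.
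\end{theorem}

The Osgood condition \eqref{Osgood} cannot be weakened in any way.

\begin{theorem}\label{th_wall}
Let $\mu$ be any modulus for which \eqref{Osgood} fails, and let $N\geq1$. There exist $T>0$ and a positive
function $\ell$ on $[0,T]$, smooth on $[0,T)$, with $|\ell(t)-\ell(s)|\leq C\mu(|t-s|)$, such that the following
holds for $\Omega(t)=(0,\ell(t))\times(0,1)^{N-1}$. For some $u_0$, the unique solution of \eqref{SE} on $[0,T)$
satisfies
\begin{equation}\label{loss}
\|u(t)\|=1\ \text{ for }t<T,\qquad u(t)\rightharpoonup0\ \text{ weakly in }L^2(\RR^N)\text{ as }t\to T.
\end{equation}
In addition, the reversed family $\Omega(T-t)$ carries a nonzero weak solution with zero initial datum.
\end{theorem}

Before time $T$ the motion is smooth and $u$ is the solution of \cite{DJ}. Thus \eqref{loss} excludes a continuous
unitary flow on $[0,T]$ for any notion of solution which extends that one.

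\begin{coro}\label{coro_iff}
Let $\mu$ be a modulus such that $\log\mu(\tau)/\log\tau$ has a limit as $\tau\to0$. Then \eqref{SE} is well posed
on all Lipschitz domains of $\RR^N$ moving with modulus $\mu$ if and only if \eqref{Osgood} holds.
\end{coro}

Indeed, the limit is at most $1$ by concavity. If it is less than $1$, then \eqref{Osgood} fails, and if it equals
$1$, then \eqref{Holder} holds. For example, the modulus $\tau|\log\tau|^\gamma$ is admissible exactly when
$\gamma\leq1$.

A classical picture, which plays no part in the proofs, suggests this threshold. A particle of speed $v$ hits the
wall at intervals of length about $\tau=1/v$, and at each collision it can gain the speed $\mu(\tau)/\tau$ of the
wall at that time scale. This Fermi acceleration obeys $\dot\tau\approx-\mu(\tau)$, and $\tau$ reaches $0$ in
finite time exactly when \eqref{Osgood} fails.

\heading{Arbitrary domains and the exponent $3/2$}
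No regularity of $\Omega_0$ is assumed in \cite{DJ}. In that generality, we save half a derivative in time and one
derivative in space.

\begin{theorem}\label{th_rough}
Let $\Omega_0\subset\RR^N$ be any bounded open set. Let $h(t,\cdot):\Omega_0\to\Omega(t)$ be locally bi-Lipschitz
homeomorphisms, with $h\in\Cc^1(I,L^\infty(\Omega_0))$. Assume that, for all $t,s\in I$,
$$\|D_yh(t)\|_{L^\infty}+\|(D_yh(t))^{-1}\|_{L^\infty}\leq C,\qquad \|D_yh(t)-D_yh(s)\|_{L^\infty}\leq C|t-s|,$$
$$\|\partial_th(t)-\partial_th(s)\|_{L^\infty}\leq C|t-s|^{1/2}.$$
Then \eqref{SE} is well posed.
\end{theorem}

One could hope that Theorem \ref{th_Osgood} also holds without any assumption on the shape of the domain. This is
false, and the exponent $1/2$ above is optimal.

\begin{theorem}\label{th_shake}
Let $N\geq2$ and $0<\beta<1/2$. There exist a bounded connected open set $\Omega_0\subset\RR^N$, a time $T>0$ and
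a function $D\in\Cc^{1,\beta}([0,T],\RR)$, smooth on $[0,T)$, such that both conclusions of Theorem \ref{th_wall}
hold for the translated domains $\Omega(t)=\Omega_0+D(t)e_1$.
\end{theorem}

\heading{Methods and remaining questions}
The proof of Theorem \ref{th_Osgood} never goes back to a fixed domain. A Lipschitz domain with a Lipschitz motion
is expanding in a suitable smooth moving frame, and the magnetic Hamiltonian of \cite{DJ} for this frame gives an
energy bound. A rougher motion is approximated by Lipschitz ones, at a scale adapted to the current energy of the
solution. Regularizing in time according to the frequency is an idea of Colombini, De Giorgi and Spagnolo
\cite{CDS}. Log-Lipschitz and Osgood thresholds are known for the coefficients of wave equations \cite{CL} and of
backward parabolic equations \cite{DSP}. We also borrow the translation argument of Savar\'e \cite{Savare} in
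Lemma \ref{lem_Green}, and the relaxation term used in data assimilation \cite{AOT} in Proposition
\ref{prop_refine}. The two counterexamples are infinite sequences of resonant transitions between two levels, a
standard device of quantum control (see \cite{Chambrion}). The second one also uses a homogenization theorem of
Cioranescu and Murat \cite{CM}, recalled in the appendix.

Some strongly oscillating moduli satisfy \eqref{Osgood} but not \eqref{Holder}, and we do not know whether Theorem
\ref{th_Osgood} holds for them. The $H^2$ solutions and the magnetic Neumann condition, also studied in \cite{DJ},
are not considered here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moving domains and approximate solutions}\label{section_approx}

The class $\Ec$ is defined on compact subintervals of $I$ in the same way as on $I$. An \emph{approximate solution}
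on such an interval is a function $\phi$ which belongs to $\Ec$ on each piece of a finite subdivision. Its
\emph{defect} is the sum of $\int\|P\phi\|\dd t$ over the pieces and of the $L^2$ norms of its jumps. For
$\phi_1,\phi_2$ in the energy classes of two moving domains, possibly different, we set
$$\Gc_s^t(\phi_1,\phi_2)=\la\phi_1(t)|\phi_2(t)\ra-\la\phi_1(s)|\phi_2(s)\ra
-\int_s^t\big(\la P\phi_1|\phi_2\ra+\la\phi_1|P\phi_2\ra\big).$$
We consider two properties of a moving domain, required on every interval $[s,t]\subset I$.
\begin{itemize}
\item[(G)] $\Gc_s^t(\phi_1,\phi_2)=0$ for all $\phi_1,\phi_2$ belonging to $\Ec$ on $[s,t]$.
\item[(A)] For $t_0\in\{s,t\}$, $u_0\in L^2(\Omega(t_0))$ and $\varepsilon>0$, there is an approximate solution
$\phi$ on $[s,t]$ with defect less than $\varepsilon$ and $\|\phi(t_0)-u_0\|<\varepsilon$.
\end{itemize}
By concatenation, it is enough to prove them on short intervals. Also, all our hypotheses are stable under
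restriction to a subinterval and under time reversal, which acts by $\phi(t)\mapsto\overline\phi(T-t)$. Hence we
will only have to check (A) for $[s,t]=I$, $t_0=0$ and a dense set of data.

\begin{prop}\label{prop_criterion}
If {\rm(G)} and {\rm(A)} hold, then \eqref{SE} is well posed. Moreover, every approximate solution on $[s,t]$
satisfies
\begin{equation}\label{Duhamel}
\|\phi(t)-U(t,s)\phi(s)\|\leq\text{\rm defect of }\phi.
\end{equation}
\end{prop}
\begin{demo}
We first remove the jumps in (A). If $\phi$ jumps at an interior time $t_1$, take
$\varphi\in\Cc^\infty_0(\Omega(t_1))$ close to $\phi(t_1^-)$ in $L^2$. Let $\chi$ be a smooth function supported in
$[t_1-\eta,t_1+\eta]$, equal to $1$ near $t_1$ and monotone on each side. For small $\eta$, the function
$\tilde\phi=(1-\chi)\phi+\chi\varphi$ belongs to $\Ec$ near $t_1$, because $Q$ is open, and
$$P\tilde\phi=(1-\chi)P\phi-i\chi\Delta\varphi+\chi'(\varphi-\phi).$$
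As $\eta\to0$, the $L^1L^2$ norm of the last two terms tends to
$\|\varphi-\phi(t_1^-)\|+\|\varphi-\phi(t_1^+)\|$. So (A) holds with $\phi\in\Ec$.

By (G), every $\phi\in\Ec$ satisfies $\frac{\dd}{\dd t}\|\phi\|^2=2\Re\la\phi|P\phi\ra$, and therefore
\begin{equation}\label{mass}
\big|\,\|\phi(t)\|-\|\phi(s)\|\,\big|\leq\int_s^t\|P\phi\|.
\end{equation}
Given $u_0$, take $\phi_n\in\Ec$ with $\phi_n(0)\to u_0$ and $P\phi_n\to0$ in $L^1L^2$. By \eqref{mass}, $\phi_n$
converges in $\Cc^0(I,L^2)$ to a limit $U(t,0)u_0$ which does not depend on the sequence, and $U(t,0)$ is a linear
isometry. By (G), this limit is a weak solution. Applying \eqref{mass} to $\phi-\phi_n$, we get
\begin{equation}\label{mass2}
\|\phi(t)-U(t,0)u_0\|\leq\|\phi(s)-U(s,0)u_0\|+\int_s^t\|P\phi\|
\end{equation}
for every $\phi$ in $\Ec$ on $[s,t]$. Take $s=0$ and $u_0=\phi(0)$, with $\phi$ given by (A) for $t_0=t$. We see
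that $U(t,0)$ has dense range, so it is unitary. We set $U(t,s)=U(t,0)U(s,0)^{-1}$, and \eqref{mass2} gives
\eqref{Duhamel}.

Finally, let $u$ be a weak solution with zero datum. Let $\phi_n$ be as above for some $v\in L^2(\Omega(0))$, and
let $\chi\in\Cc^1(I)$ with $\chi(T)=0$. Using $\chi\phi_n$ in \eqref{weak}, we obtain
$\int\chi'(t)\la u(t)|U(t,0)v\ra\dd t=0$. Hence $\la u(t)|U(t,0)v\ra=0$ for almost every $t$. Letting $v$ run
through a countable dense set, we conclude that $u=0$.
\end{demo}

Both counterexamples will come from the next statement.

\begin{prop}\label{prop_cascade}
Let $(\Omega(t))_{t\in[0,T]}$ be a moving domain satisfying {\rm(G)} and {\rm(A)} on $[0,T']$ for all $T'<T$. Let
$\phi$ be an approximate solution on each of these intervals, with defect bounded independently of $T'$. If
$\|\phi(t)\|\to c>0$ and $\phi(t)\rightharpoonup0$ as $t\to T$, then both conclusions of Theorem \ref{th_wall} hold.
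\end{prop}
\begin{demo}
We may assume that $c=1$. By \eqref{Duhamel}, $U(0,t)\phi(t)$ converges as $t\to T$ to some $u_0$ of norm $1$. Then
$u(t)=U(t,0)u_0$ satisfies $\|u(t)-\phi(t)\|\to0$, which gives \eqref{loss}. If $\psi$ belongs to $\Ec$ on $[0,T]$
and $\psi(0)=0$, then (G) yields $\int_0^{T'}\la u|P\psi\ra=\la u(T')|\psi(T')\ra$, which tends to $0$ as
$T'\to T$. This says that $\overline u(T-t)$ is a weak solution with zero datum for the reversed family.
\end{demo}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Cauchy problem}\label{section_cauchy}

\subsection{A transverse flow and Green's formula}\label{section_flow}
By Proposition \ref{prop_geom} in the appendix, a Lipschitz domain moving with modulus $\mu$ has the following
property on short time intervals. There is a vector field $X\in\Cc^\infty_0(\RR^N,\RR^N)$ whose flow $\Phi_r$
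satisfies
\begin{equation}\label{H}
\Phi_r(\Omega(s))\subset\Omega(t)\qquad\text{whenever }r\geq\mu(|t-s|).
\end{equation}
This is the only geometric information that we use. It implies by itself that $Q$ is open. Since (G) and (A) are
local in time, we may assume, in proving Theorem \ref{th_Osgood}, that \eqref{H} holds on $I$ and that $T\leq1$. In
Sections \ref{section_flow} to \ref{section_Osgood}, the constants $C$ depend only on $X$.

Let $S_ru=|\det D\Phi_{-r}|^{1/2}\,u\circ\Phi_{-r}$. This is the unitary group $e^{-r\Ac}$ on $L^2(\RR^N)$, where
$\Ac=X\cdot\grad+\frac12\div X$. It maps $H^1_0(\omega)$ onto $H^1_0(\Phi_r(\omega))$ for each open set $\omega$.
For $|r|\leq1$, a change of variables gives
\begin{equation}\label{Sr}
\|S_ru-u\|\leq C|r|\,\|u\|_1,\qquad
\big|\la\grad S_ru|\grad S_rv\ra-\la\grad u|\grad v\ra\big|\leq C|r|\,\|u\|_1\|v\|_1.
\end{equation}

The following lemma compares functions defined on two nearby moving domains.

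\begin{lemma}\label{lem_Green}
Let $0<\tau\leq1$ and $\delta=\tau^{4/5}$. Let $\Oc_1,\Oc_2$ be moving domains such that
$\Phi_\delta(\Oc_j(s))\subset\Oc_k(t)$ for $j,k\in\{1,2\}$ and $|t-s|\leq\tau$. If $\phi_j$ is in the energy class
of $\Oc_j$ on $[s,t]$, then
$$|\Gc_s^t(\phi_1,\phi_2)|\leq C\tau^{1/10}\|\phi_1\|_\Ec\|\phi_2\|_\Ec.$$
In particular, \eqref{H} and \eqref{Holder} imply {\rm(G)}.
\end{lemma}
\begin{demo}
Assume that $\|\phi_j\|_\Ec\leq1$. Let $J\subset[s,t]$ be an interval of length at most $\tau$, and let $\omega$ be
the union of the sets $\Phi_\delta(\Oc_j(t'))$ for $j=1,2$ and $t'\in J$. Then $\omega$ is contained in each
$\Oc_j(t')$, and so $\Phi_\delta(\omega)\subset\omega$. Write $S=S_\delta$. For $t'\in J$, the functions
$\phi_j(t')$ belong to
$$\Bc=\{u\in H^1(\RR^N):\|u\|_1\leq1,\ Su\in H^1_0(\omega)\}.$$
Let $H$ be the operator $-\Delta$ on $\omega$ with Dirichlet conditions. Set $\lambda=\tau^{-6/5}$ and
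$Ru=\lambda(\lambda+H)^{-1}(u_{|\omega})$. The operator $R$ is self-adjoint on $L^2(\RR^N)$, and $0\leq R\leq1$.

Let $u\in\Bc$. The function $v=Ru$ minimizes $\lambda\|v-u\|^2+\|\grad v\|^2$ over $H^1_0(\omega)$, and the minimum
equals $\lambda\la u|(1-R)u\ra$. Comparing with $Su$ and using $\lambda\delta^2\leq1$, we see that the minimum is at
most $C$. Thus
\begin{equation}\label{R}
\la u|(1-R)u\ra\leq C\lambda^{-1},\qquad\|v-u\|\leq C\lambda^{-1/2},\qquad\|v\|_1\leq C,\qquad
\|Hv\|\leq C\lambda^{1/2}.
\end{equation}
Since $Sv-v\in H^1_0(\omega)$, it follows from \eqref{Sr} that
$$\|\grad(Sv-v)\|^2=\|\grad Sv\|^2-\|\grad v\|^2-2\Re\la Hv|Sv-v\ra\leq C\delta\lambda^{1/2}=C\tau^{1/5}.$$
For $\tilde u\in\Bc$, we therefore have, with errors $O(\tau^{1/10})$ at each step,
$$\la\grad\tilde u|\grad v\ra\approx\la\grad S\tilde u|\grad Sv\ra\approx\la\grad S\tilde u|\grad v\ra
=\la S\tilde u|Hv\ra\approx\la\tilde u|HRu\ra.$$
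As $HR=\lambda(\mathbf 1_\omega-R)$ is self-adjoint, we obtain
\begin{equation}\label{commut}
\big|\la\grad\tilde u|\grad Ru\ra-\la\grad R\tilde u|\grad u\ra\big|\leq C\tau^{1/10}.
\end{equation}
The restriction of $\phi_j$ to $\omega$ lies in $W^{1,1}(J,H^{-1}(\omega))$, and $R$ is bounded from
$H^{-1}(\omega)$ to $H^1_0(\omega)$. Hence, on $J$,
$$\frac{\dd}{\dd t}\la\phi_1|R\phi_2\ra=\la P\phi_1|R\phi_2\ra+\la R\phi_1|P\phi_2\ra
+i\big(\la\grad\phi_1|\grad R\phi_2\ra-\la\grad R\phi_1|\grad\phi_2\ra\big).$$
We integrate, and we remove $R$ by means of \eqref{R}, \eqref{commut} and the Cauchy--Schwarz inequality for $1-R$.
The contribution of $J$ to $\Gc_s^t(\phi_1,\phi_2)$ is then at most
$$C\lambda^{-1}+C\tau^{1/10}|J|+C\lambda^{-1/2}\int_J\big(\|P\phi_1\|+\|P\phi_2\|\big).$$
Summing over at most $2/\tau$ intervals proves the estimate. For the last assertion, take $\Oc_1=\Oc_2=\Omega$ and
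let $\tau\to0$.
\end{demo}

\subsection{Proof of Theorem \ref{th_Osgood}: the Lipschitz case}\label{section_Lip}

\begin{prop}\label{prop_Lip}
Assume \eqref{H} with $\mu(\tau)=L\tau$ and $L\geq1$. Then {\rm(G)} and {\rm(A)} hold. For
$u_0\in H^1_0(\Omega(s))$, the function $u(t)=U(t,s)u_0$ belongs to $\Ec$, solves $Pu=0$, and satisfies
\begin{align}
\|u(t)\|_1&\leq CLe^{CL|t-s|}\|u_0\|_1,\label{long}\\
\|u(t)\|_1&\leq\exp\big(CL^4|t-s|^{1/2}\big)\|u_0\|_1.\label{short}
\end{align}
\end{prop}
\begin{demo}
Lemma \ref{lem_Green} gives (G). It suffices to construct $u\in\Ec$ with $Pu=0$, $u(0)=u_0$ and the two bounds for
$s=0$. Indeed, this proves (A), and \eqref{Duhamel} then identifies $u$ with the flow.

\emph{The energy.} Let $p(u)=\la u|i\Ac u\ra$. This quantity is real and invariant under $S_r$, and
$|p(u)|\leq\|X\|_{L^\infty}\|u\|\|\grad u\|$. Set
$$E(u)=\|\grad u\|^2+Lp(u)+(1+\|X\|_{L^\infty}^2)L^2\|u\|^2.$$
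Then $\frac12\|u\|_1^2\leq E(u)\leq CL^2\|u\|_1^2$, and \eqref{Sr} gives $E(S_ru)\leq(1+Cr)E(u)$ for $0\leq r\leq1$.

\emph{The construction.} Let $\tau\leq1/L$ and $t_j=j\tau$. Let $H_j=-\Delta+iL\Ac$ be the self-adjoint operator on
$L^2(\Omega(t_j))$ with form domain $H^1_0(\Omega(t_j))$. Its unitary group preserves $E$. Starting from
$u^\tau(0)=u_0$, we define
$$u^\tau(t)=S_{L(t-t_j)}\,e^{-i(t-t_j)H_j}u^\tau(t_j),\qquad t\in[t_j,t_{j+1}]\cap I.$$
By \eqref{H}, $u^\tau(t)\in H^1_0(\Omega(t))$, so the definition makes sense at each step. Moreover,
\begin{equation}\label{energy}
\|u^\tau(t)\|=\|u_0\|,\qquad E(u^\tau(t))\leq e^{CLt}E(u_0).
\end{equation}
Let $t_*\in I$ and $\varphi\in\Cc_0^\infty(\Omega(t_*))$. For small $\tau$ and $t\in(t_j,t_{j+1})$ near $t_*$, the
two terms containing $L\Ac$ cancel when we differentiate, and
\begin{equation}\label{scheme}
\frac{\dd}{\dd t}\la\varphi|u^\tau(t)\ra=i\la S_r\Delta S_{-r}\varphi|u^\tau(t)\ra,\qquad r=L(t-t_j).
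\end{equation}
Suppose that $\tau\to0$ and $t,t'\to t_*$ along a sequence. By \eqref{energy} and Rellich's theorem, a subsequence
of $u^\tau(t)-u^\tau(t')$ converges in $L^2$ to some $w$. By \eqref{scheme}, $w=0$ in $\Omega(t_*)$. On the other
hand, $S_r(u^\tau(t)-u^\tau(t'))$ vanishes outside $\Omega(t_*)$ for suitable $r\to0$, and so does $w$. Thus $w=0$.
This proves equicontinuity, and a subsequence of $u^\tau$ converges in $\Cc^0(I,L^2)$. Its limit $u$ takes values
in $H^1_0(\Omega(t))$, solves $Pu=0$ by \eqref{scheme}, and satisfies \eqref{energy}. This gives \eqref{long}.

\emph{Short times.} If $Lt>1$, then $L^4t^{1/2}\geq L$ and \eqref{short} follows from \eqref{long}. Assume that
$Lt\leq1$ and $\|u_0\|_1=1$, so that $\|u\|_1\leq CL$ on $[0,t]$. Let $w=u(t)-u_0$. The open set
$\omega=\Phi_{Lt}(\Omega(0)\cup\Omega(t))$ lies in $\Omega(t')$ for all $t'\in[0,t]$, and
$S_{Lt}w\in H^1_0(\omega)$. Testing the equation with this function gives $|\la S_{Lt}w|w\ra|\leq CL^2t$. By
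\eqref{Sr}, we deduce that $\|w\|^2\leq CL^3t$. Therefore
$$|p(u(t))-p(u_0)|\leq\|w\|\big(\|\Ac u(t)\|+\|\Ac u_0\|\big)\leq CL^{5/2}t^{1/2}.$$
With \eqref{energy}, this yields $\|u(t)\|_1^2\leq1+CL^3t+CL^{7/2}t^{1/2}$, and \eqref{short} follows.
\end{demo}

The solution $u$ is weakly continuous in $H^1(\RR^N)$, and \eqref{short} gives
$\limsup_{t\to s}\|u(t)\|_1\leq\|u(s)\|_1$ for all $s$. So $u$ is continuous in $H^1(\RR^N)$, and Theorem
\ref{th_Osgood} is proved for $\mu(\tau)=\tau$.

\subsection{Proof of Theorem \ref{th_Osgood}: the Osgood case}\label{section_Osgood}
We assume \eqref{Osgood}, \eqref{Holder} and \eqref{H}, and we have to prove (A). Replacing $\mu(\tau)$ by the
comparable modulus $\mu(\tau)+\tau$, we may assume that $\mu(\tau)\geq\tau$. For $n\geq1$, set
$$\tau_n=e^{-2^n},\qquad L_n=\frac{\mu(\tau_n)}{\tau_n},\qquad
\mu_n(\sigma)=\min_{m\leq n}\big(\mu(\tau_m)+L_m\sigma\big).$$
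By concavity, $L_n$ is nondecreasing, $\mu_n\geq\mu$, and
$\int_{\tau_{n+1}}^{\tau_n}\dd\tau/\mu(\tau)\leq2^n/L_n$. Our two hypotheses on $\mu$ thus imply that
\begin{equation}\label{Ln}
\sum_n\frac{2^n}{L_n}=\infty,\qquad\log L_n=o(2^n).
\end{equation}
We approximate the domain from inside by
$$\Omega^n(t)=\bigcup\big\{\Phi_r(\Omega(s))\,:\,s\in I,\ r\geq\mu_n(|t-s|)\big\}.$$
We have $\Omega^n(t)\subset\Omega^{n+1}(t)\subset\Omega(t)$. Since $\mu_n$ is $L_n$-Lipschitz, $\Omega^n$ satisfies
\eqref{H} with the modulus $L_n\tau$. Let $U_n$ be its flow, given by Proposition \ref{prop_Lip}. Since
$\mu_n(0)\to0$, the corresponding open sets $Q^n$ exhaust $Q$. For large $n$, we have
$\mu_n(\tau_n)\leq2\mu(\tau_n)\leq\tau_n^{4/5}$, so Lemma \ref{lem_Green} applies with $\tau=\tau_n$ to any
$\Oc_1,\Oc_2\in\{\Omega^n,\Omega^{n+1}\}$.

The main step is to transform a solution in $\Omega^n$ into an approximate solution in $\Omega$. We pass through
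all the domains $\Omega^m$, $m\geq n$, and a strong damping keeps the energy bounded although $L_m$ may tend to
infinity.

\begin{prop}\label{prop_refine}
There is $n_0$, depending only on $X$ and $\mu$, with the following property. Let $n\geq n_0$ and
$J=[a,b]\subset I$. Let $u$ be in the energy class of $\Omega^n$ on $J$, with $Pu=0$ in $Q^n$, and set
$M=\sup_J\|u\|_1$. Then there is $\phi$ in the energy class of $\Omega$ on $J$ such that
$$\phi(a)=u(a),\qquad\sup_J\|\phi\|_1\leq2M,\qquad\sup_J\|\phi-u\|+\sup_J\|P\phi\|\leq C\tau_n^{1/40}M.$$
\end{prop}
\begin{demo}
Let $\gamma_m=\tau_m^{-1/80}$, so that $\gamma_{m+1}=\gamma_m^2$. Starting from $u_n=u$ and $f_n=0$, we define for
$m\geq n$
\begin{align*}
u_{m+1}(t)&=e^{-\gamma_m(t-a)}U_{m+1}(t,a)u(a)
+\int_a^te^{-\gamma_m(t-s)}U_{m+1}(t,s)\big(\gamma_mu_m+f_m\big)(s)\dd s,\\
f_{m+1}&=f_m-\gamma_m(u_{m+1}-u_m).
\end{align*}
By induction, Proposition \ref{prop_Lip} and Duhamel's formula show that $u_m$ and $f_m$ are continuous in $L^2$,
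are bounded in $H^1$, take values in $H^1_0(\Omega^m(t))$, and satisfy $u_m(a)=u(a)$ and $Pu_m=f_m$ in $Q^m$.

Set $M_m=\sup_J\|u_m\|_1+\gamma_m^{-1}\sup_J\|f_m\|_1$. The bound \eqref{short} increases with $|t-s|$, so
$$\sup_J\|u_{m+1}\|_1\leq M_m\int_0^\infty e^{-\xi}\exp\big(CL_{m+1}^4\gamma_m^{-1/2}\xi^{1/2}\big)\dd\xi
\leq\big(1+\gamma_m^{-1/4}\big)M_m.$$
The last inequality holds for large $m$ because $L_{m+1}=\gamma_m^{o(1)}$ by \eqref{Ln}. It follows that
$\sup_J\|f_{m+1}\|_1\leq3\gamma_mM_m$, and then that
$M_{m+1}\leq(1+\gamma_m^{-1/4}+3\gamma_m^{-1})M_m$. If $n_0$ is large, we get $M_m\leq2M$ for all $m\geq n$.

In particular, $\|u_m\|_\Ec+\|u_{m+1}\|_\Ec\leq C\gamma_mM$. Let $w=u_{m+1}-u_m$. We expand $\|w\|^2$ and apply
Lemma \ref{lem_Green} to each term. Since $w(a)=0$ and $f_{m+1}-f_m=-\gamma_mw$, we obtain
$$\|w(t)\|^2+2\gamma_m\int_a^t\|w\|^2\leq C\tau_m^{1/10}\gamma_m^2M^2=C\gamma_m^{-6}M^2.$$
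Thus $\|u_{m+1}-u_m\|+\|f_{m+1}-f_m\|\leq C\gamma_m^{-2}M$ on $J$. Hence $u_m\to\phi$ and $f_m\to f$ in
$\Cc^0(J,L^2)$, with $\|\phi-u\|+\|f\|\leq C\gamma_n^{-2}M$. By weak compactness, $\phi(t)\in H^1_0(\Omega(t))$ and
$\|\phi(t)\|_1\leq2M$. Every compact subset of $Q$ lies in $Q^m$ for large $m$, so $P\phi=f$.
\end{demo}

We can now prove (A). Let $u_0\in\Cc_0^\infty(\Omega(0))$, and let $n_1\geq n_0$ be so large that $u_0$ is supported
in $\Omega^{n_1}(0)$. Let $\eta>0$. By \eqref{Ln}, finitely many consecutive intervals $J_{n_1},J_{n_1+1},\ldots$ of
lengths $\eta2^n/L_n$ cover $I$. We shorten the last one so that it ends at $T$. This is the only use of the Osgood
condition.

Let $u$ be the continuous function which starts from $u_0$ and evolves by $U_n$ on $J_n$. It is well defined because
the domains increase with $n$. By \eqref{long}, its $H^1$ norm grows on $J_n$ at most by the factor
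$CL_ne^{C\eta2^n}$. By \eqref{Ln}, this is less than $e^{2^n/160}$ if $\eta$ is a small constant and $n_1$ is large.
Multiplying these bounds, we get
$$\sup_{J_n}\|u\|_1\leq\tau_n^{-1/80}\|u_0\|_1.$$
We apply Proposition \ref{prop_refine} on each $J_n$. This produces an approximate solution for $\Omega$, equal to
$u_0$ at $t=0$, whose defect is at most $C\sum_{n\geq n_1}\tau_n^{1/80}\|u_0\|_1$. This tends to $0$ as
$n_1\to\infty$. So (A) holds, and Proposition \ref{prop_criterion} completes the proof of Theorem \ref{th_Osgood}.
\hfill$\square$

\subsection{Proof of Theorem \ref{th_rough}: arbitrary domains}\label{section_rough}
\emph{Change of variables.} The map $(t,y)\mapsto(t,h(t,y))$ is continuous and injective. By invariance of domain,
applied after extending $h$ as a constant in time beyond the ends of $I$, the set $Q$ is open. The bounds on $h$
show that this map is locally bi-Lipschitz. Set
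$$\rho=|\det D_yh|,\qquad G=\rho\,(D_yh)^{-1}\big((D_yh)^{-1}\big)^t,\qquad b=\rho\,(D_yh)^{-1}\partial_th.$$
The coefficients $\rho$ and $G$ are uniformly positive and are Lipschitz in time with values in $L^\infty$, while
$b\in\Cc^{0,1/2}(I,L^\infty)$. Let $w(t,y)=\phi(t,h(t,y))$. We change variables in the integrals against compactly
supported Lipschitz test functions. The distribution $\partial_t\phi$ becomes $\partial_t(\rho w)-\div(bw)$, and
$\Delta\phi$ becomes $\div(G\grad w)$. Taking $\phi=1$ in $Q$, we find
\begin{equation}\label{continuity}
\div b=\partial_t\rho\in L^\infty.
\end{equation}
Consequently, writing $\rho\,\partial_tw$ for $\partial_t(\rho w)-(\partial_t\rho)w$,
$$\rho\,(P\phi)\circ h=\Lc w:=\rho\,\partial_tw-b\cdot\grad w-i\div(G\grad w).$$
Composition with $h(t,\cdot)^{-1}$ is an isomorphism of the spaces $L^2$ and $H^1_0$, with uniform bounds. It is
strongly continuous in $t$ with values in $L^2(\RR^N)$, as one checks on $\Cc^\infty_0(\Omega_0)$. Hence
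$\phi\in\Ec$ if and only if $w$ belongs to
$$\Ec_0=\{w\in\Cc^0(I,L^2(\Omega_0))\cap L^\infty(I,H^1_0(\Omega_0)):\Lc w\in L^1(I,L^2(\Omega_0))\}.$$

\emph{Property} (G). Let $w,z\in\Ec_0$, and write $w^+(t)=w(t+\varepsilon)$. We have
$$\la\rho w|z\ra^+-\la\rho w|z\ra=\la(\rho w)^+-\rho w\,|\,z^+\ra+\la w\,|\,(\rho z)^+-\rho z\ra
-\la(\rho^+-\rho)w\,|\,z^+\ra.$$
Since $\partial_t(\rho w)$ and $\partial_t(\rho z)$ lie in $L^2H^{-1}+L^1L^2$, we may divide by $\varepsilon$ and
pass to the limit in $L^1_{\rm loc}(0,T)$. The terms containing $G$ cancel, and
$$\frac{\dd}{\dd t}\la\rho w|z\ra=\la\Lc w|z\ra+\la w|\Lc z\ra
+\int_{\Omega_0}\big((\partial_t\rho)\overline wz+b\cdot\grad(\overline wz)\big).$$
The last integral vanishes by \eqref{continuity}, because $\overline wz\in W^{1,1}_0(\Omega_0)$. This is (G).

\emph{Property} (A). Extend $b$ by $b(T)$ for $t>T$, and let $b_\tau(t)=\frac1\tau\int_t^{t+\tau}b$. In $L^\infty$,
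we have $b-b_\tau=O(\tau^{1/2})$, $\partial_tb_\tau=O(\tau^{-1/2})$ and $\div b_\tau=O(1)$. Consider the Hermitian
form
$$a_t(\zeta,w)=\int_{\Omega_0}\grad\overline\zeta\cdot G\grad w
+\frac i2\,b_\tau\cdot(\overline\zeta\grad w-w\grad\overline\zeta).$$
Given $w_0\in H^1_0(\Omega_0)$ and $f\in\Cc^1(I,L^2(\Omega_0))$, we solve by Galerkin's method
\begin{equation}\label{Galerkin}
i\la\zeta|\rho\,\partial_tw\ra=a_t(\zeta,w)+i\la\zeta|f\ra\quad\text{for }\zeta\in H^1_0(\Omega_0),\qquad w(0)=w_0.
\end{equation}
We use finite-dimensional spaces containing $w_0$. Below, $C$ and $C_0$ do not depend on $(\tau,w_0,f)$, whereas
$C_*$ may depend on $(w_0,f)$ but not on $\tau$. The imaginary part of \eqref{Galerkin} for $\zeta=w$ gives
$$\|w(t)\|\leq Cm(t),\qquad\text{where }\ m(t)=\|w_0\|+\int_0^t\|f\|.$$
The real part for $\zeta=\partial_tw$ gives
$$\frac{\dd}{\dd t}\big[a_t(w,w)-2\Im\la w|f\ra\big]=(\partial_ta_t)(w,w)-2\Im\la w|\partial_tf\ra
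\leq C\|\grad w\|^2+C\tau^{-1}m(t)^2+C_*.$$
Since $m$ is nondecreasing, Gr\"onwall's lemma yields $\|\grad w(t)\|\leq C\tau^{-1/2}m(t)+C_*$. A weak limit of the
Galerkin approximations solves \eqref{Galerkin} and obeys the same bounds. It is weakly continuous in $L^2$ and
bounded in $H^1_0$, hence continuous in $L^2$. It satisfies
$\Lc w-f=(b_\tau-b)\cdot\grad w+\frac12(\div b_\tau)w$. Thus $w\in\Ec_0$ and
\begin{equation}\label{half}
\|\Lc w(t)-f(t)\|\leq C_0m(t)+C_*\tau^{1/2}.
\end{equation}
This bound does not tend to $0$ with $\tau$, but it is sufficient. Endow $Y=L^2(\Omega_0)\times L^1(I,L^2(\Omega_0))$
with the norm $\|w_0\|+\int_Ie^{-2C_0t}\|f(t)\|\dd t$, and let $Z=\{(w(0),\Lc w):w\in\Ec_0\}$. By Fubini's theorem,
$\int_IC_0e^{-2C_0t}m(t)\dd t\leq\frac12\|(w_0,f)\|_Y$. Letting $\tau\to0$ in \eqref{half}, we get
$\dist(y,Z)\leq\frac12\|y\|_Y$ for a dense set of $y\in Y$, hence for all $y$. By Riesz's lemma, the subspace $Z$ is
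dense in $Y$. This implies (A), and Theorem \ref{th_rough} is proved.\hfill$\square$

\begin{remark}\label{rem_DJ}
The deformations of \cite[Theorem 1.1]{DJ} satisfy the hypotheses of Theorem \ref{th_rough}. For data in $H^1_0$, the
solutions constructed there belong to $\Ec$ and solve $Pu=0$. By \eqref{Duhamel}, the two flows coincide.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Explicit examples of loss of mass}\label{section_examples}
In both examples, the deformation is smooth on $[0,T)$. By Section \ref{section_rough}, (G) and (A) hold on $[0,T']$
for $T'<T$, and we only have to build the function $\phi$ of Proposition \ref{prop_cascade}. We fix a smooth function
$\Theta$ on $[0,1]$, equal to $0$ near $0$ and to $\pi/2$ near $1$.

\subsection{Proof of Theorem \ref{th_wall}: an oscillating wall}
It is enough to treat $N=1$, since we can multiply by a stationary solution in $(0,1)^{N-1}$. The basic step doubles
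the frequency in time $1/w$, with a wall of speed $O(w)$.

\begin{prop}\label{prop_step}
Let $k$ be a large integer. There is $l\in\{2k,2k+1\}$ with the following property. For $1\leq w\leq k^{1/4}$, there
is a smooth function $\ell$ on $[0,1/w]$, equal to $\pi$ near both ends, with
$$|\ell-\pi|\leq Cw/k^2,\qquad|\ell'|\leq Cw,$$
and there is $\phi$ in the energy class of $(0,\ell(t))$ such that
$$\phi(0)=\sin kx,\qquad\phi(1/w)=\zeta\sin lx\ \text{ with }|\zeta|=1,\qquad\int_0^{1/w}\|P\phi\|\leq Ck^{-1/4}.$$
At each time, $\phi(t)$ is within $Ck^{-1/4}$, in $L^2(\RR)$, of a function $c_1\sin kx+c_2\sin lx$ on $(0,\pi)$
with $|c_1|^2+|c_2|^2=1$. The constant $C$ is absolute.
\end{prop}
\begin{demo}
Set $\omega=l^2-k^2$, $z_-=k^2-\omega$ and $z_+=l^2+\omega$. We have $z_-\leq-2k^2$. The difference between the two
possible values of $\sqrt{z_+}$ tends to $4/\sqrt7=1.51\ldots$ as $k\to\infty$. So we can choose $l$ such that
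$\dist(\sqrt{z_+},\ZZ)\geq1/5$. The functions
$$Z_\pm(x)=\sin(\sqrt{z_\pm}\,x)/\sin(\sqrt{z_\pm}\,\pi)$$
then satisfy $|\partial_x^jZ_\pm|\leq Ck^j$ on $[0,\pi+1/k]$ for $j\leq2$. Define
$$\theta(t)=\Theta(wt),\qquad c=\cos\theta,\qquad d=i\sin\theta,\qquad a=\frac{\pi\theta'}{2kl},\qquad
\ell=\pi+2a\cos\omega t.$$
The bounds on $\ell$ are clear. Let $\psi=\psi_0+\psi_1$, where
\begin{align*}
\psi_0&=c\,e^{-ik^2t}\sin k(x-\pi)+d\,e^{-il^2t}\sin l(x-\pi),\\
\psi_1&=\frac{ic'}{2k}e^{-ik^2t}x\cos k(x-\pi)+\frac{id'}{2l}e^{-il^2t}x\cos l(x-\pi)
-akc\,e^{-iz_-t}Z_--ald\,e^{-iz_+t}Z_+.
\end{align*}
Since $(\partial_x^2+k^2)(x\cos k(x-\pi))=-2k\sin k(x-\pi)$, the terms in $c'$ and $d'$ cancel in $P\psi$. The
remaining terms have coefficients $c''/2k$, $d''/2l$, $(akc)'$ and $(ald)'$. Hence $|P\psi|\leq Cw^2/k$. For
$j\leq1$ and $j'\leq2$, we also have
$$|\partial_t^j\partial_x^{j'}\psi_0|\leq Ck^{2j+j'},\qquad|\partial_t^j\partial_x^{j'}\psi_1|\leq Cwk^{2j+j'-1}.$$

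We turn to the boundary values. Clearly $\psi(t,0)=0$ and $\psi_0(t,\pi)=0$. From $c'=i\theta'd$ and $d'=i\theta'c$
we get $i\pi c'/2k=-ald$ and $i\pi d'/2l=-akc$. Therefore
$$\psi_1(t,\pi)=-a\big(e^{i\omega t}+e^{-i\omega t}\big)\big(kc\,e^{-ik^2t}+ld\,e^{-il^2t}\big)
=-(\ell-\pi)\,\partial_x\psi_0(t,\pi).$$
By Taylor's formula, the value $m(t)=\psi(t,\ell(t))$ on the wall is
$$m=\int_\pi^{\ell}\big[(\ell-x)\partial_x^2\psi_0+\partial_x\psi_1\big]\dd x,\qquad\text{so that}\quad
|m|\leq Cw^2/k^2,\quad|m'|\leq Cw^2.$$
Let $\chi\in\Cc_0^\infty(-1,1)$ with $\chi(0)=1$, and set
$$\phi=(-1)^k\big[\psi-m(t)\,\chi(k(\ell(t)-x))\big].$$
This function vanishes on both walls. The image of the correction under $P$ is $O(w^2)$ and is supported in an
interval of length $1/k$. Thus $\|P\phi\|\leq Cw^2k^{-1/2}$, and its integral is at most
$Cwk^{-1/2}\leq Ck^{-1/4}$. Finally, $\phi-(-1)^k\psi_0$ is $O(w/k)$, and it vanishes at $t=0$ and $t=1/w$.
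\end{demo}

Start from a large integer $k_0$, and let $k_{n+1}$ be the integer $l$ associated with $k_n$. Set
$$w_n=\min\big(k_n^{1/4},\ k_n^2\mu(k_n^{-2})\big).$$
By concavity, $\int_{k_n^{-2}}^{k_{n-1}^{-2}}\dd\tau/\mu(\tau)\geq\log4/(k_n^2\mu(k_n^{-2}))$. As \eqref{Osgood}
fails, the series $\sum1/w_n$ converges. After discarding the first indices, we may assume that $w_n\geq1$. Let
$T=\sum1/w_n$. We perform the steps $(k_n,w_n)$ one after the other, and we set $\ell(T)=\pi$. Within step $n$,
$$|\ell(t)-\ell(s)|\leq Cw_n\min(|t-s|,k_n^{-2})\leq C\mu(|t-s|).$$
Since $\ell=\pi$ at the ends of each step, the same bound holds on $[0,T]$ with the constant $2C$. We multiply the
functions $\phi$ of the successive steps by constants of modulus one so that they match. The total defect is at most
$C\sum k_n^{-1/4}$. Moreover, $\|\phi(t)\|^2\to\pi/2$ and $\phi(t)\rightharpoonup0$ as $t\to T$. Proposition
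\ref{prop_cascade} concludes the proof.\hfill$\square$

\begin{remark}
Corners play no role: the function $\phi(t,|x|)/|x|$ gives the same result for the ball of radius $\ell(t)$ in
$\RR^3$.

The uniform $H^1$ bound of Theorem \ref{th_Osgood} is also optimal. If $\mu(\tau)/\tau$ is unbounded, then
$w_n\to\infty$. For each $j$, we can then find $j$ consecutive steps whose total duration and total defect are less
than $2^{-j}$. Placing these blocks one after the other, we get a wall with modulus $C\mu$. By \eqref{Duhamel}, the
norm on $H^1_0$ of the flow across the $j$-th block is at least a constant times $2^j$.
\end{remark}

\subsection{Proof of Theorem \ref{th_shake}: translation of a chain of rooms}
The domain will be a chain of smaller and smaller rooms, separated by almost opaque partitions. Shaking it moves the
particle from each room to the next one. We first model the partitions by Dirac potentials on a line.

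Fix $0<\epsilon<1-2\beta$ and an integer $M\geq3/\epsilon$. For $j\in\ZZ$, set
$$q=1/\pi,\qquad I_j=(q^{j+1},q^j),\qquad\kappa_j=q^{-(1+\epsilon)j}.$$

\heading{A finite cluster of rooms}
Let $\Lambda=(q^{M+2},q^{-M})$, which consists of the rooms $I_{-M},\ldots,I_{M+1}$. For $\eta>0$, let $H_\eta$ be
the operator associated with the form
$$\int_\Lambda|v'|^2+\eta^{-1}\sum_j\kappa_j|v(q^j)|^2,\qquad v\in H^1_0(\Lambda).$$
It acts as $-\partial^2$ in each room, and $v'$ jumps by $\eta^{-1}\kappa_jv(q^j)$ at each interior node $q^j$. As
$\eta$ decreases to $0$, these forms increase to the form of the direct sum of the Dirichlet Laplacians of the
rooms. The resolvents are compact, so they converge in norm.

The eigenvalues of the limit are $k_0^2p^2q^{-2j}$, with $k_0=\pi/(1-q)$ and $p\geq1$ an integer. They are simple
because $q$ is transcendental. Let $f_0^0$ and $f_1^0$ be the positive normalized ground states of $I_0$ and $I_1$.
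Their eigenvalues are $k_0^2$ and $k_1^2$, where $k_1=k_0/q$. The number $2k_0^2-k_1^2$ is negative, and
$2k_1^2-k_0^2$ is not an eigenvalue, again by transcendence. For small $\eta$, let $(\lambda_0,f_0)$ and
$(\lambda_1,f_1)$ be the real normalized eigenpairs of $H_\eta$ which converge to $(k_0^2,f_0^0)$ and
$(k_1^2,f_1^0)$. Set $m=\int f_1f_0'=-\int f_0f_1'$ and
$$(z_\nu,g_\nu)_{\nu=1,\ldots,4}=(\lambda_1,f_0'-mf_1),\quad(\lambda_0,f_1'+mf_0),\quad
(2\lambda_0-\lambda_1,f_0'),\quad(2\lambda_1-\lambda_0,f_1').$$
Each $g_\nu$ is orthogonal to the kernel of $H_\eta-z_\nu$. Hence the equations $(H_\eta-z_\nu)r_\nu=g_\nu$ have
solutions which stay bounded in $H^1_0(\Lambda)$ as $\eta\to0$.

\begin{lemma}\label{lem_cluster}
As $\eta\to0$, we have $\|f_l-f_l^0\|=O(\eta)$ for $l=0,1$. The functions $f_l$ and $r_\nu$ are $O(\eta^M)$ in
$H^2(I_{-M})$ and in $H^2(I_{M+1})$. Finally, $m/\eta$ has a positive limit.
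\end{lemma}
\begin{demo}
Write $|v|_j=\|v\|_{H^2(I_j)}$. All these norms are bounded for $f_l$ and $r_\nu$. Suppose that $(H_\eta-z)v=g$,
where $z$ is bounded and stays away from the Dirichlet spectrum of $I_j$. Solving the Dirichlet problem in $I_j$ and
using the jump conditions, we get
$$|v|_j\leq C\big(|v(q^j)|+|v(q^{j+1})|+\|g\|_{L^2(I_j)}\big)
\leq C\eta\max_{|j'-j|\leq1}|v|_{j'}+C\|g\|_{L^2(I_j)}.$$
By induction on $p$, this gives $|f_l|_j=O(\eta^p)$ when $|j-l|\geq p$. A second induction gives
$|r_\nu|_j=O(\eta^p)$ when $\dist(j,\{0,1\})\geq p$. In $I_l$, the function $f_l$ solves $-f_l''=\lambda_lf_l$ with
boundary values $O(\eta)$, so its component orthogonal to $f_l^0$ is $O(\eta)$. This proves the first two claims.

Integrating room by room, we find
$$(\lambda_1-\lambda_0)m=\int\big(\lambda_1f_1f_0'+\lambda_0f_0f_1'\big)=-\sum_j\big[f_0'f_1'\big]_{q^{j+1}}^{q^j}.$$
The rooms other than $I_0$ and $I_1$ contribute $O(\eta^3)$. Let $A_l>0$ be the slope of $f_l^0$ at the left end of
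$I_l$, so that its slope at the right end is $-A_l$. The convergence of $f_l$ holds in $\Cc^1$ on each closed room,
and the jump conditions give
$$f_l(q)=\eta A_l/\kappa_1+o(\eta),\qquad f_1(1)=O(\eta^2),\qquad f_0(q^2)=O(\eta^2).$$
A solution of $-f''=k^2f$ on $(a,b)$ satisfies $f'(a)+f'(b)=k\cot\big(k(b-a)/2\big)\,(f(b)-f(a))$. We apply this to
$f_0$ in $I_1$ and to $f_1$ in $I_0$, and we obtain
$$(\lambda_1-\lambda_0)m=\frac{\eta A_0A_1}{\kappa_1}\Big(k_0\cot\frac12-k_1\cot\frac{\pi^2}2\Big)+o(\eta).$$
Since $3\pi/2<\pi^2/2<2\pi$, the bracket is positive.
\end{demo}

\heading{The transfer between two rooms}
Let $n$ be large, and set $k=q^{-n}$, $\eta=k^{-\epsilon}$ and $\sigma=n^2k^{-2+\epsilon}$. For
$0\leq s\leq k^2/n^2$, define
$$\theta(s)=\Theta(n^2s/k^2),\qquad a=\theta'/m,\qquad V(s)=2a(s)\cos\big((\lambda_1-\lambda_0)s\big).$$
By Lemma \ref{lem_cluster}, $|\theta'|+|a|\leq C\sigma$ and $|a'|\leq C\sigma^2$. With $c_1=c_3=\cos\theta$ and
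$c_2=c_4=\sin\theta$, set
$$v(s,\xi)=\cos\theta\,e^{-i\lambda_0s}f_0+\sin\theta\,e^{-i\lambda_1s}f_1-ia\sum_\nu c_\nu e^{-iz_\nu s}r_\nu.$$
The operator $\partial_s+iH_\eta-V\partial_\xi$ maps the first two terms to $-a\sum c_\nu e^{-iz_\nu s}g_\nu$, and the
last term cancels this sum. What remains is
$$(\partial_s+iH_\eta-V\partial_\xi)v=-i\sum_\nu e^{-iz_\nu s}\big((ac_\nu)'r_\nu-Vac_\nu r_\nu'\big),$$
which is $O(\sigma^2)$ in $L^2$. We multiply $v$ by a fixed smooth cutoff which vanishes near $\partial\Lambda$ and
equals $1$ near $[q^{M+1},q^{1-M}]$, and we keep the name $v$. This adds an error $O(\eta^M)=O(k^{-3})$. The $L^1L^2$
norm of the total error is at most
$$\varepsilon_n=C\big(n^2k^{-2+2\epsilon}+k^{-1}\big),$$
which is summable in $n$.

For $0\leq t\leq1/n^2$, we now set
$$v_n(t,y)=k^{1/2}v(k^2t,ky),\qquad D'(t)=kV(k^2t).$$
The function $v_n(t)$ has compact support in $(0,1)$. Since $k\eta^{-1}\kappa_j=\kappa_{n+j}$, its derivative jumps by
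$\kappa_jv_n(t,q^j)$ at each node $q^j$, and this condition does not depend on $n$. Away from the nodes,
$(\partial_t-i\partial_y^2-D'\partial_y)v_n$ has $L^1L^2$ norm at most $\varepsilon_n$. Up to an error $O(\eta+\sigma)$
in $L^2$, which is also summable, $v_n(t)$ is a normalized combination of the ground states of $I_n$ and $I_{n+1}$.
This combination starts in the first state and ends in the second one.

We perform these steps one after the other for all large $n$. The total time $T=\sum1/n^2$ is finite. We set $D(0)=0$
and $D'(T)=0$. The function $D'$ vanishes near the ends of each step. During step $n$, we have $|D'|\leq Ck\sigma$ and
$|D''|\leq Ck^3\sigma$, so the $\Cc^{0,\beta}$ norm of $D'$ is at most $Cn^2k^{-1+\epsilon+2\beta}$, which tends to
$0$. Therefore $D\in\Cc^{1,\beta}([0,T])$.

\heading{From Dirac potentials to a domain}
Let $\Pi=(0,1)^N$, with points $y=(y_1,y')$, and let $\Gamma_j=\Pi\cap\{y_1=q^j\}$ for $j\geq1$. Let $\zeta(t,y')$ be
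the normalized stationary solution given by the Dirichlet ground state of $(0,1)^{N-1}$. We remove the first order
term by a gauge transformation:
$$w_n=e^{-iD'y_1/2}\,v_n(t,y_1)\,\zeta(t,y'),\qquad W=\tfrac12D''y_1-\tfrac14(D')^2.$$
The function $w_n$ satisfies the same jump conditions across the $\Gamma_j$. Away from them,
$(\partial_t-i\Delta+iW)w_n$ has $L^1L^2$ norm at most $\varepsilon_n$. The potential $W$ is bounded on each step.

Let $\chi_j\in\Cc^\infty_0(0,1)$ be functions of $y_1$ with disjoint supports and with $\chi_j=1$ near $q^j$. Let
$K_j^p$ be the sets of Theorem \ref{th_CM} for $\Gamma_j$ and $\kappa_j$. By the jump conditions,
$$g_{j,n}=(-\Delta+\kappa_j\delta_{\Gamma_j})(\chi_jw_n)$$
is a smooth function of time with values in $L^2(\Pi)$. Let $z^p_{j,n}(t)\in H^1_0(\Pi\setminus K_j^p)$ solve
$-\Delta z^p_{j,n}=g_{j,n}$, and set $e^p_{j,n}=z^p_{j,n}-\chi_jw_n$. By Theorem \ref{th_CM}, $e^p_{j,n}$ and
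$\partial_te^p_{j,n}$ tend to $0$ in $L^2(\Pi)$ as $p\to\infty$. The convergence is uniform in time, because the
solution operators are uniformly bounded and $g_{j,n}$, $\partial_tg_{j,n}$ range over compact subsets of $L^2$. In
addition, $e^p_{j,n}$ belongs to $H^1_0(\Pi)$ and is harmonic outside $\Gamma_j\cup K_j^p$. Caccioppoli's inequality
then shows that $[\Delta,\chi_j]e^p_{j,n}\to0$ in $L^2$, also uniformly in time.

For each $j$, we have $\chi_jw_n\neq0$ for finitely many $n$ only, and conversely. So we can choose $p=p_j$ such that
$\chi_j=1$ near $K_j^{p_j}$ and, for all $n$, during step $n$,
$$(1+\|W\|_{L^\infty})\|e^{p_j}_{j,n}\|+\|\partial_te^{p_j}_{j,n}\|+\|[\Delta,\chi_j]e^{p_j}_{j,n}\|\leq2^{-j-n}.$$
Define
$$\Omega_0=\Pi\setminus\bigcup_jK_j^{p_j},\qquad\tilde w_n=w_n+\sum_j\chi_je^{p_j}_{j,n}.$$
We have removed from $\Pi$ a locally finite family of disjoint closed balls. As $N\geq2$, the open set $\Omega_0$ is
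connected. Where $\chi_j=1$, we have $\tilde w_n=z^{p_j}_{j,n}$. Hence $\tilde w_n(t)\in H^1_0(\Omega_0)$ and, in
$\Omega_0$,
$$\Delta\tilde w_n=\Delta w_n+\sum_j[\Delta,\chi_j]e^{p_j}_{j,n},$$
where $\Delta w_n$ is computed away from the $\Gamma_j$. So $(\partial_t-i\Delta+iW)\tilde w_n$ has $L^1L^2$ norm at
most $\varepsilon_n+2^{-n}$, and $\|\tilde w_n-w_n\|\leq2^{-n}$.

Finally, let $\phi_n(t,y+D(t)e_1)=e^{iD'(t)y_1/2}\tilde w_n(t,y)$. On step $n$, this function is in the energy class
of $\Omega_0+D(t)e_1$, and $\|P\phi_n\|=\|(\partial_t-i\Delta+iW)\tilde w_n\|$. After multiplication by constants of
modulus one, the functions $\phi_n$ match up to summable jumps. They form an approximate solution on $[0,T)$ with
finite total defect. Its norm tends to $1$. It tends weakly to $0$, because it concentrates in slabs whose volume
tends to $0$. Proposition \ref{prop_cascade} concludes the proof.\hfill$\square$

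%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix}

\subsection{The transverse vector field}
\begin{prop}\label{prop_geom}
Let $\Omega(t)$ be a Lipschitz domain moving with modulus $\mu$. Each $t_0\in I$ has a neighborhood $J$ in $I$ on
which \eqref{H} holds for some $X\in\Cc_0^\infty(\RR^N,\RR^N)$.
\end{prop}
\begin{demo}
By compactness, there are finitely many charts $J\times B_j$ as in \eqref{graph}, with the same $J$ and $K$, and
nonnegative functions $\chi_j\in\Cc_0^\infty(B_j)$ whose sum is $1$ on a ball containing all the $\Omega(t)$. Let
$e_j$ be the unit vector of the direction $x_N$ in the $j$-th chart. Set $c=1/(1+K)$ and
$X=(2K/c)\sum\chi_je_j$. Let $d_0>0$ be smaller than the distance from the support of $\chi_j$ to $\partial B_j$ for
all $j$. We shrink $J$ so that $K\mu(|J|)<d_0$.

Fix $s,t\in J$, and let $d$ be the distance to the complement of $\Omega(s)$. Suppose that $0<d(x)\leq d_0$. Let $z$ be
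a nearest point of the complement, and $\nu=(x-z)/|x-z|$. If $\chi_j(x)>0$, then $z\in B_j$, and \eqref{graph} shows
that $z+\varepsilon(c\nu-e_j)\notin\Omega(s)$ for small $\varepsilon>0$. By minimality, $\nu\cdot(c\nu-e_j)\leq0$,
that is, $\nu\cdot e_j\geq c$. The one-sided derivative of $d$ at $x$ in the direction $X(x)$ is the minimum of
$\nu\cdot X(x)$ over the nearest points, so it is at least $2K$. It follows that
$$d(\Phi_r(x))\geq\min\big(d(x)+2Kr,\,d_0\big)\qquad\text{for }x\in\Omega(s),\ r\geq0.$$
In particular, $d(\Phi_r(x))>K\mu(|t-s|)$ when $r\geq\mu(|t-s|)$. On the other hand, if
$y\in\Omega(s)\setminus\Omega(t)$ and $\chi_j(y)>0$, then $y-K\mu(|t-s|)e_j\notin\Omega(s)$ by \eqref{graph}, and so
$d(y)\leq K\mu(|t-s|)$. Hence $\Phi_r(x)\in\Omega(t)$.
\end{demo}

\subsection{Small holes along a hyperplane}
The following statement is the case of the theorem of \cite{CM} in which the holes are distributed periodically on a
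hyperplane.

\begin{theorem}\label{th_CM}{\bf (Cioranescu--Murat, 1982)}\\
Let $N\geq2$, $\Pi=(0,1)^N$, $0<c<1$, $\Gamma=\Pi\cap\{y_1=c\}$ and $\kappa>0$. There are sets $K^p\subset\Pi$, each a
finite union of disjoint closed balls centered on $\Gamma$ whose radii tend to $0$ as $p\to\infty$, with the following
property. For every $g\in L^2(\Pi)$, the solutions $z^p\in H^1_0(\Pi\setminus K^p)$ of $-\Delta z^p=g$, extended by
zero, converge weakly in $H^1_0(\Pi)$, hence strongly in $L^2(\Pi)$, to the solution $z\in H^1_0(\Pi)$ of
$(-\Delta+\kappa\delta_\Gamma)z=g$.
\end{theorem}

The balls are centered in the cells of a grid of mesh $1/p$ on $\Gamma$. Their radius is $e^{-Cp}$ if $N=2$ and
$Cp^{-(N-1)/(N-2)}$ if $N\geq3$, with $C$ determined by $\kappa$ and $N$.

\end{document}
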